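# A short proof of the Ahlfors–Weill extension theorem for minimal disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuaqui, Duren and Osgood proved that a Weierstrass–Enneper lift satisfying an Ahlfors–Weill bound is injective and extends quasiconformally to space. In the borderline case the extension is a homeomorphism, provided the boundary is a Jordan curve. We give a short, self-contained proof for the same extension. One differential identity yields both the convexity that makes the extension a homeomorphism and an exact formula for its derivative.

## 1. Introduction

Let $f:\mathbb D\to\mathbb R^3$ be the Weierstrass–Enneper lift of a harmonic mapping. Thus $f$ is a conformal immersion with harmonic components. Write $|f_x|=|f_y|=e^\sigma$. The unit normal, Gaussian curvature and Schwarzian derivative are
$$N=e^{-2\sigma}f_x\times f_y,\qquad K=-e^{-2\sigma}\Delta\sigma\le0,\qquad \mathcal Sf=2(\sigma_{zz}-\sigma_z^2).$$
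Put $S^3=\mathbb R^3\cup\{\infty\}$, $\Sigma=f(\mathbb D)$ and $\partial\Sigma=\overline\Sigma\setminus\Sigma$, with closure taken in $S^3$.

For $a\in\mathbb D$, let $M_a$ be the orientation-preserving Möbius transformation of $S^3$ such that
$$M_a(z)=f(a)+df_a\Big(\frac{z-a}{1-\sigma_z(a)(z-a)}\Big),\qquad z\in\mathbb C.$$
The circles through $a$ and $1/\bar a$ orthogonal to $\mathbb C$ partition $S^3\setminus\partial\mathbb D$. Following [6], define $\mathcal Ef$ to be $M_a$ on the circle through $a$, and to be the boundary function of $f$ on $\partial\mathbb D$.

As in [6], a quasiconformal map is called *$k$-quasiconformal* if its derivative $L$ satisfies $\|L\|\,\|L^{-1}\|\le k$ almost everywhere.

**Theorem** (Chuaqui–Duren–Osgood [6, Theorem 2]). *Let $0\le\rho\le1$, and suppose that*
$$|\mathcal Sf|+e^{2\sigma}|K|\le\frac{2\rho}{(1-|z|^2)^2}\qquad\text{in }\mathbb D. \tag{1}$$

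*(a) The map $f$ is injective and extends continuously to $\overline{\mathbb D}\to S^3$, with $f(\partial\mathbb D)=\partial\Sigma$.*

*(b) If $\rho<1$, or if $\rho=1$ and $\partial\Sigma$ is a Jordan curve, then $\mathcal Ef$ is a homeomorphism of $S^3$ extending $f$.*

*(c) If $\rho<1$, then $\mathcal Ef$ is $k(\rho)$-quasiconformal, where $k(\rho)$ depends only on $\rho$.*

### Previous work

For holomorphic $f$, injectivity is due to Nehari [11] and the quasiconformal extension to the plane to Ahlfors and Weill [1]. The borderline case was treated by Chuaqui and Osgood [8]. Epstein [10] gave a proof using hyperbolic geometry; see [2, 14] for recent developments in the holomorphic setting.

For lifts, injectivity and the boundary extension were proved in [4], and the injectivity criterion was generalized by Stowe [13]. A two-dimensional extension appeared in [7], and the theorem above in [6]. Chuaqui [3] carried the homeomorphic extension over to other background metrics by the method of [6]. I know of no proof of (c) other than the one in [6].

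That proof takes from [4] injectivity, boundary continuity, an estimate for Ahlfors' Schwarzian of curves, and the classification of extremal lifts. It builds a fibration of space by circles and studies how $M_a$ varies with $a$. It then estimates the derivative of $\mathcal Ef$ term by term, using horospheres, parallel flow and a hyperbolic stereographic projection.

### What is new

The contribution of this paper is the proof. There are three simplifications.

1. Inversion about $f(a)$ turns the image circle through $f(a)$ into a line. Differentiating in this coordinate gives one identity, Lemma 2. It replaces both Ahlfors' Schwarzian and the derivative calculations of [6, §§4–5]. The derivative of $\mathcal Ef$ comes out as an explicit block-triangular matrix.
2. Each circle is described by a minimization property. Boundary continuity and surjectivity of $\mathcal Ef$ then take a few lines, with no normalization of $f$.
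3. A direct argument for $\rho=1$ replaces the classification of extremal lifts.

Beyond elementary surface theory, the only result quoted is the standard removability theorem for quasiconformal maps. An appendix, not needed for the theorem, shows that one may take
$$k(\rho)=\frac{\min\{1+7\sqrt\rho,\;6\}}{1-\rho},$$
and that this never exceeds the constant in [6].

Several ideas are borrowed, although they are proved here. The convex functions $u_q$ and the link between their critical points and the circles come from [4, 6, 8]. Inequality (9) is from [5, 9]. The bound (15), its proof along gradient lines, and the case $t=0$ of (11) are from [6]. The tensor $B$ is a variant of the Schwarzian tensor of Osgood and Stowe [12].

## 2. One identity

Give $\mathbb D$ the complete metric $|dz|/(1-|z|^2)$, with distance $d$ and connection $\nabla$. Lengths, inner products, gradients and geodesics in $\mathbb D$ refer to this metric. Geodesics have unit speed. Put
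$$u=\big((1-|z|^2)e^\sigma\big)^{-1/2},\qquad G=\nabla\log u .$$
Then $|df(v)|=u^{-2}|v|$, so
$$[v,t]:=u^2\,df(v)+tN$$
defines a linear isometry $T_z\mathbb D\oplus\mathbb R\to\mathbb R^3$. Define symmetric operators $W$, $B$ and $B_t$ on $T_z\mathbb D$ by
$$dN(v)=[-2Wv,0],\qquad Bv=\nabla_vG+2\langle G,v\rangle G-|G|^2v,\qquad B_t=B-2tW+t^2I .$$
The shape operator is $2u^2W$. Since $f$ is minimal, $W$ has eigenvalues $\pm\mu$, where $\mu\ge0$ and $|K|=4u^4\mu^2$.

The metric induced by $f$ is $u^{-4}$ times the hyperbolic metric. So, for a vector field $X$ along a curve with velocity $v$, the Gauss formula reads
$$(df(X))'=df\big(X'-2\langle G,v\rangle X-2\langle G,X\rangle v+2\langle X,v\rangle G\big)+2u^{-2}\langle Wv,X\rangle N, \tag{2}$$
where $X'$ is the covariant derivative.

**Lemma 1.** *Under (1),*
$$\operatorname{tr}B=2-2\mu^2,\qquad 2\mu^2\le\rho,\qquad \|B-I\|\le\rho-\mu^2. \tag{3}$$
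*Consequently*
$$B_t\ge\big(1-\rho+(|t|-\mu)^2\big)I. \tag{4}$$

*Proof.* The definitions of $u$, $W$ and $B$ commute with precomposition by automorphisms $T$ of $\mathbb D$. Condition (1) is preserved, because $\mathcal S(f\circ T)=(\mathcal Sf\circ T)\,T'^2$. So it suffices to work at $z=0$.

There the metric is Euclidean to first order, $\Delta\sigma=4\mu^2$, and $\log u=\frac12(|z|^2-\sigma)+O(|z|^4)$. Hence
$$\langle B\partial_x,\partial_x\rangle=1-\tfrac12\sigma_{xx}+\tfrac14(\sigma_x^2-\sigma_y^2)=1-\mu^2-\tfrac12\operatorname{Re}\mathcal Sf(0).$$
By rotation, $\langle Bv,v\rangle=1-\mu^2-\frac12\operatorname{Re}(v^2\mathcal Sf(0))$ for every unit $v\in\mathbb C$. Condition (1) says that $\frac12|\mathcal Sf(0)|\le\rho-2\mu^2$. This gives (3), and (4) follows since $\|W\|=\mu$. ∎

Let $J(x)=x/|x|^2$ be the inversion of $S^3$. For $z\in\mathbb D$ and $q\in S^3\setminus\{f(z)\}$, define $Y\in T_z\mathbb D$ and $t\in\mathbb R$ by
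$$p:=J(q-f(z))=u^2\,[G-Y,\;t]. \tag{5}$$
In particular, $q=\infty$ corresponds to $Y=G$ and $t=0$.

**Lemma 2.** *Let $z\in\mathbb D$ and $q\in\mathbb R^3\setminus\{f(z)\}$ depend smoothly on a parameter, and put $v=z'$. Let $R$ be reflection in the plane $p^\perp$. Then*
$$u^{-2}|p|^2Rq'=\Big[\,B_tv-Y'-2\langle Y,v\rangle Y+|Y|^2v,\;\; t'+2t\langle Y,v\rangle+2\langle Wv,G-Y\rangle\,\Big]. \tag{6}$$

*Proof.* Write $f'=df(v)$. The derivative of $J$ at $q-f$ is $|p|^2R$. Hence $p'=|p|^2R(q'-f')$, that is,
$$|p|^2Rq'=p'+|p|^2f'-2\langle p,f'\rangle p .$$
Put $X=G-Y$, so that $p=u^4df(X)+tu^2N$. By (2), the three terms on the right are
$$\begin{aligned}
p'&=u^2\big[X'+2\langle G,v\rangle X-2\langle G,X\rangle v+2\langle X,v\rangle G-2tWv,\;\; t'+2t\langle G,v\rangle+2\langle Wv,X\rangle\big],\\
|p|^2f'&=u^2\big[(|X|^2+t^2)v,\;0\big],\\
-2\langle p,f'\rangle p&=u^2\big[-2\langle X,v\rangle X,\;-2t\langle X,v\rangle\big].
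\end{aligned}$$
Add them, using $X'=\nabla_vG-Y'$ and
$$\begin{aligned}
|X|^2-2\langle G,X\rangle&=|Y|^2-|G|^2,\\
\langle G,v\rangle X+\langle X,v\rangle G-\langle X,v\rangle X&=\langle G,v\rangle G-\langle Y,v\rangle Y .
\end{aligned}$$
The result is (6). ∎

We use (6) in two ways. Holding $q$ fixed gives convexity (§3). Holding $Y=0$ gives the derivative of the extension (§4).

## 3. The homeomorphism

### Convexity

For $q\in\mathbb R^3$ put $u_q=u\,|f-q|$, and put $u_\infty=u$. Fix $q$. Wherever $f\neq q$, equation (5) gives
$$d\log u_q(v)=\langle G,v\rangle-\langle p,df(v)\rangle=\langle Y,v\rangle,$$
so $Y=\nabla\log u_q$. Since $q'=0$, the first component of (6) gives
$$\nabla_vY=B_tv-2\langle Y,v\rangle Y+|Y|^2v.$$
For $q=\infty$ this is just the definition of $B$. Hence, along a geodesic with velocity $v$,
$$\frac{u_q''}{u_q}=\langle\nabla_vY,v\rangle+\langle Y,v\rangle^2=\langle B_tv,v\rangle+|Y|^2-\langle Y,v\rangle^2\ \ge\ 1-\rho, \tag{7}$$
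by (4). The zeros of $u_q$ are isolated minima, so the slope can only jump upward there. Thus *$u_q$ is convex along every geodesic.*

Let
$$\chi(x,y)=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}\le1$$
be the chordal metric on $S^3$, and put $U=u\sqrt{1+|f|^2}$. For each $q\in S^3$ there is a constant $c_q>0$ such that
$$u_q=c_q\,U\,\chi(f,q). \tag{8}$$

### Injectivity and boundary values

Along a geodesic ray from $a\in\mathbb D$, the convex function $u_{f(a)}$ starts at $0$ with slope $1/u(a)$. Therefore
$$u(a)\,u(z)\,|f(z)-f(a)|\ge d(a,z), \tag{9}$$
and $f$ is injective. The left side equals $U(a)U(z)\chi(f(a),f(z))$, so
$$U(z)\ge d(0,z)/U(0). \tag{10}$$

Along a geodesic ray from $0$, the chordal speed of $f$ at time $s$ is $U^{-2}\le U(0)^2/s^2$. This is integrable at infinity, so $f(re^{i\theta})$ converges uniformly as $r\to1$. Hence $f$ extends continuously to $\overline{\mathbb D}$.

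**Lemma 3.** *If $\zeta\in\partial\mathbb D$ and $q=f(\zeta)$, then $u_q$ is nonincreasing along every geodesic directed toward $\zeta$.*

*Proof.* Otherwise convexity gives $u_q\ge\delta s$ for some $\delta>0$ and all large times $s$. Along the geodesic, the curve $J(f-q)$, or $f$ itself if $q=\infty$, has Euclidean speed $u_q^{-2}$. It therefore stays bounded as $s\to\infty$. This contradicts $f\to q$. ∎

In particular, $f(\zeta)\ne f(a)$ for $a\in\mathbb D$. Otherwise $u_{f(a)}$ would vanish on the whole ray from $a$ to $\zeta$. So $f(\partial\mathbb D)=\partial\Sigma$, and (a) is proved.

Call a geodesic *pinched* if $f$ takes the same value $q$ at its two ends. By Lemma 3, $u_q$ is a positive constant along such a geodesic. By (7), this is impossible when $\rho<1$. Thus *$f$ is injective on $\partial\mathbb D$ when $\rho<1$.* In §5 we show that the same holds when $\rho=1$ and $\partial\Sigma$ is a Jordan curve.

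For the rest of this section, assume that $f$ is injective on $\partial\mathbb D$.

### The circles

For $z\in\mathbb D$ and $t\in S^1=\mathbb R\cup\{\infty\}$, put
$$E(z,t)=f(z)+J\big(u^2[G,t]\big),\qquad E(z,\infty)=f(z). \tag{11}$$
This map is continuous into $S^3$, and $t\mapsto E(z,t)$ parametrizes a circle $C_z$ bijectively. For $\zeta\in\partial\mathbb D$, put $E(\zeta,t)=f(\zeta)$ and $C_\zeta=\{f(\zeta)\}$.

Let $z\in\mathbb D$. By (5), a point $q\ne f(z)$ lies on $C_z$ exactly when $Y=\nabla\log u_q$ vanishes at $z$. By convexity,
$$q\in C_z\iff z\text{ minimizes }u_q. \tag{12}$$
For $q=f(z)$, both sides hold trivially. We draw three consequences.

*The map $E$ is continuous on $\overline{\mathbb D}\times S^1$.* If $q\in C_z$, then $u_q(z)\le u_q(0)$. By (8) and (10),
$$\chi(f(z),q)\le U(0)/U(z)\longrightarrow0\qquad\text{as }|z|\to1 .$$

*The map $E$ is onto $S^3$.* If $q\notin f(\partial\mathbb D)$, then $u_q\to\infty$ at $\partial\mathbb D$ by (8) and (10). So $u_q$ attains a minimum, and (12) applies.

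*The sets $C_z$, $z\in\overline{\mathbb D}$, are pairwise disjoint.* For two boundary points this is our assumption. Suppose that $q\in C_a\cap C_b$ with $a\in\mathbb D$ and $b\ne a$. Then $u_q$ equals its minimum on the whole geodesic segment from $a$ to $b$. This follows from convexity if $b\in\mathbb D$, and from Lemma 3 if $b\in\partial\mathbb D$. Since $u_q^2$ is real analytic, $u_q$ is constant on the complete geodesic. By (8) and (10), $f$ tends to $q$ at both ends, contrary to our assumption.

Thus $E$ is a continuous surjection from the compact space $\overline{\mathbb D}\times S^1$ onto $S^3$. It collapses each circle $\{\zeta\}\times S^1$ with $\zeta\in\partial\mathbb D$, and makes no other identifications.

The same holds for the map $E_0$ built from the inclusion $\mathbb D\subset\mathbb R^3$, which satisfies (1) with $\rho=0$. Hence there is a unique homeomorphism $F$ of $S^3$ with
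$$F\circ E_0=E .$$
Taking $t=\infty$ shows that $F$ extends $f$.

### Identification with $\mathcal Ef$

Fix $a\in\mathbb D$. Let $O$ be the rotation that equals $e^{-\sigma}df_a$ on $\mathbb C$ and sends $e_3=(0,0,1)$ to $N(a)$. In Euclidean terms, (11) reads
$$E(a,t)=f(a)+e^{\sigma(a)}OJ\Big(\frac{a+te_3}{1-|a|^2}-\sigma_{\bar z}(a)\Big),\qquad E_0(a,t)=a+J\Big(\frac{a+te_3}{1-|a|^2}\Big).$$
So $E_0(a,\cdot)$ traces the circle through $a$ and $1/\bar a$ orthogonal to $\mathbb C$. On this circle,
$$F(x)=f(a)+e^{\sigma(a)}OJ\big(J(x-a)-\sigma_{\bar z}(a)\big).$$
The right side is an orientation-preserving Möbius transformation. Since $J(z)=1/\bar z$ on $\mathbb C$, it is $M_a$. Hence $F=\mathcal Ef$.

## 4. Quasiconformality

Let $\rho<1$, and work outside the closed set $Z=\overline{\mathbb D}\cup\{\infty,F^{-1}(\infty)\}$.

Apply Lemma 2 with $q=E(z,t)$, so that $Y\equiv0$. It shows that $dE$ is the map
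$$(v,\tau)\mapsto\big(B_tv,\;\tau+2\langle WG,v\rangle\big)$$
followed by a similarity. For $E_0$ we have $B=I$ and $W=0$, so the corresponding map is $(v,\tau)\mapsto((1+t^2)v,\tau)$. Therefore $F$ is smooth off $Z$, and up to similarities on either side its derivative is
$$L=\begin{pmatrix}A&0\\ w^{T}&1\end{pmatrix},\qquad A=\frac{B_t}{1+t^2},\qquad w=\frac{2WG}{1+t^2}. \tag{13}$$
If $\rho=0$, then $L=I$. So assume that $\rho>0$.

**The block $A$.** Let $\kappa$ be the positive root of $2\kappa^2=\rho(1+\kappa)$. Then $\kappa\le\sqrt\rho<1$. By (3) and $2|t|\mu\le\kappa t^2+\mu^2/\kappa$,
$$\|A-I\|\le\frac{\rho-\mu^2+2|t|\mu}{1+t^2}\le\frac{\kappa t^2+\rho+(\kappa^{-1}-1)\rho/2}{1+t^2}=\kappa . \tag{14}$$

**The vector $w$.** We claim that
$$|G|\le\sqrt2. \tag{15}$$
Suppose that $g=|G|$ exceeds $\sqrt2$ at some point. From that point, follow the integral curve of the unit field $e=-G/|G|$. Along it,
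$$g'=-\langle\nabla_eG,e\rangle=g^2-\langle Be,e\rangle\ge g^2-2 .$$
So $g$ increases, and the curve stays away from the zeros of $G$. By completeness, the curve exists for all positive time. But the inequality forces $g$ to blow up in finite time. This contradiction proves (15), and so $|w|\le2\sqrt2\,\mu\le2\sqrt\rho$.

**Conclusion.** We have
$$L=\begin{pmatrix}A&0\\0&1\end{pmatrix}\begin{pmatrix}I&0\\ w^T&1\end{pmatrix},\qquad\text{so}\qquad \|L\|\,\|L^{-1}\|\le\frac{1+\sqrt\rho}{1-\sqrt\rho}\,(1+2\sqrt\rho)^2 .$$
A homeomorphism of $S^3$ that is locally quasiconformal, with a uniform bound, outside a closed set of $\sigma$-finite two-dimensional measure is quasiconformal [15, Theorem 35.1]. Applying this to $Z$ proves (c).

If $K\equiv0$, then $w=0$ and $\|A-I\|\le\rho$. In that case we recover the classical constant $(1+\rho)/(1-\rho)$.

## 5. The Jordan curve hypothesis

Let $\rho=1$. It remains to show that if the set $f(\partial\mathbb D)$ is a Jordan curve, then $f$ is injective on $\partial\mathbb D$.

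*The curvature $K$ is constant along a pinched geodesic.* Let $q$ be the value of $f$ at its ends and $v$ its velocity. Since $u_q$ is constant along it, (7) gives $Y=0$ and $\langle B_tv,v\rangle=0$. Now
$$B_t=(B-\mu^2I)+(W-tI)^2$$
is a sum of two nonnegative operators, by (3). Hence
$$Bv=\mu^2v,\qquad Wv=tv. \tag{16}$$
The second component of (6) becomes $t'+2t\langle G,v\rangle=0$. This also holds for $q=\infty$, where $t=0$. So $tu^2$ is constant, and so is $|K|=4u^4t^2$.

*Two pinched geodesics cannot cross.* At a crossing, (16) gives $B=\mu^2I$. The trace formula in (3) then gives $\mu^2=\frac12$, so $K\ne0$. The two directions are independent eigenvectors of $W$, whose eigenvalues are distinct, so they are orthogonal. Since $K$ is constant along both geodesics, $\Delta\log|K|=0$ at the crossing.

On the other hand, $e^{4\sigma}|K|=4|\langle f_{zz},N\rangle|^2$, and the Hopf differential $\langle f_{zz},N\rangle$ of a minimal surface is holomorphic. Thus $\Delta\log|K|=-4\Delta\sigma=4e^{2\sigma}K\neq0$ there, a contradiction.

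Now suppose that $f(\zeta_1)=f(\zeta_2)=q$ for distinct $\zeta_1,\zeta_2\in\partial\mathbb D$. Let $I_1$ and $I_2$ be the two closed arcs with these endpoints. Since pinched geodesics do not cross, $f(I_1)\cap f(I_2)=\{q\}$, and $f$ is constant on neither arc. So removing $q$ disconnects $f(\partial\mathbb D)$, which is therefore not a Jordan curve.

This completes the proof of the theorem. ∎

## Appendix. The value of the constant

Let $0<\rho<1$ and $r=\sqrt\rho$. We estimate the matrix (13) more carefully to obtain
$$(1-\rho)\,\|L\|\,\|L^{-1}\|\le\min\{1+7r,\,6\}. \tag{17}$$

Put $b=(1+t^2)^{-1/2}$, $c=|t|b$ and $m=\mu b$, so that $b^2+c^2=1$ and $m^2\le\frac12$. By (3), (4) and (15),
$$A\ge\big((1-\rho)b^2+(c-m)^2\big)I,\qquad \operatorname{tr}A=2-2m^2\ge1,\qquad |w|\le\sqrt8\,mb\le2rb^2 .$$

We have $1-\rho=(1-\kappa)(1+2\kappa)/(1+\kappa)\le\frac32(1-\kappa)$. So (14) gives $\|A^{-1}-I\|\le\frac{3r}{2(1-\rho)}$. Also $|A^{-1}w|\le\frac{2r}{1-\rho}$. Hence $\|L^{-1}-I\|\le\frac{5r}{2(1-\rho)}$, and
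$$(1-\rho)\|L^{-1}\|\le1+\tfrac52r-r^2\le\tfrac52 .$$

Next, $\|A\|\le\operatorname{tr}A-(c-m)^2$, so $\|A\|^2\le(\operatorname{tr}A)^2-(c-m)^2$. Maximizing over $c$ in the third inequality below, we get
$$\|L\|^2\le\|A\|^2+|w|^2+1\le5+4m^4-8c^2m^2-(c-m)^2\le5+4m^4-\frac{8m^4}{1+8m^2}\le\frac{28}5 .$$
Thus $\|L\|\le\frac{12}5$, which gives the bound $6$ in (17).

Finally, $\|L\|\le1+\sqrt{\kappa^2+|w|^2}\le1+\frac94r$. For $r\le\frac57$ we have $(1+\frac94r)(1+\frac52r-r^2)\le1+7r$. This proves (17).

**Comparison with [6].** The constant in [6, §5.3] is $k_0=(1+\kappa_1+2r)/(1-\kappa_1)$. Here $\kappa_1=\varepsilon(2-\varepsilon)$, and $\varepsilon\in(0,1)$ is determined by
$$\rho=\varepsilon^2\xi,\qquad \xi=\frac{2\varepsilon(2-\varepsilon)}{D},\qquad D=1-2\varepsilon+3\varepsilon^2 .$$
These relations give $\kappa_1=(\xi+2\rho)/(\xi+2)$, and so $(1-\rho)k_0=(1+r)(1+r+\xi)$.

If $\varepsilon\ge\frac12$, then $\xi-(3-2\varepsilon)=3(2\varepsilon-1)(1-\varepsilon)^2/D\ge0$. Hence $\rho\ge\varepsilon$ and $\xi\ge3-2r^2$, so
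$$(1-\rho)k_0\ge6+(1-r)(2r-1)(2+r)\ge6 .$$

If $\varepsilon\le\frac12$, then $\xi-4\varepsilon=6\varepsilon^2(1-2\varepsilon)/D\ge0$. With $a=\sqrt\varepsilon$ and $r=\varepsilon\sqrt\xi$,
$$r+\xi+\frac\xi r\ge2a^3+4a^2+\frac2a\ge\frac{11a-3}2+\frac2a\ge2\sqrt{11}-\frac32>5 .$$
So $(1-\rho)k_0=1+r(2+r+\xi+\xi/r)\ge1+7r$.

In both cases, the constant given by (17) is at most $k_0$.

## References

1. L. V. Ahlfors and G. Weill, *A uniqueness theorem for Beltrami equations*, Proc. Amer. Math. Soc. 13 (1962), 975–978.
2. M. Bridgeman and K. Bromberg, *Epstein surfaces, W-volume, and the Osgood–Stowe differential*, arXiv:2402.15065.
3. M. Chuaqui, *Injectivity of minimal immersions and homeomorphic extensions to space*, arXiv:1508.00432.
4. M. Chuaqui, P. Duren and B. Osgood, *Univalence criteria for lifts of harmonic mappings to minimal surfaces*, J. Geom. Anal. 17 (2007), 49–74.
5. M. Chuaqui, P. Duren and B. Osgood, *Two-point distortion theorems for harmonic mappings*, arXiv:1005.5333.
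6. M. Chuaqui, P. Duren and B. Osgood, *Quasiconformal extensions to space of Weierstrass–Enneper lifts*, arXiv:1304.4198.
7. M. Chuaqui, P. Duren and B. Osgood, *Ahlfors–Weill extensions for a class of minimal surfaces*, arXiv:1005.4937.
8. M. Chuaqui and B. Osgood, *Ahlfors–Weill extensions of conformal mappings and critical points of the Poincaré metric*, Comment. Math. Helv. 69 (1994), 659–668.
9. M. Chuaqui and Ch. Pommerenke, *Characteristic properties of Nehari functions*, Pacific J. Math. 188 (1999), 83–94.
10. C. L. Epstein, *The hyperbolic Gauss map and quasiconformal reflections*, J. Reine Angew. Math. 372 (1986), 96–135.
11. Z. Nehari, *The Schwarzian derivative and schlicht functions*, Bull. Amer. Math. Soc. 55 (1949), 545–551.
12. B. Osgood and D. Stowe, *The Schwarzian derivative and conformal mapping of Riemannian manifolds*, Duke Math. J. 67 (1992), 57–99.
13. D. Stowe, *An Ahlfors derivative for conformal immersions*, J. Geom. Anal. 25 (2015).
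14. M. H. Tee, *Ahlfors–Weill extension, asymptotically conformal curves and Epstein–Poincaré surfaces*, arXiv:2610.02171.
15. J. Väisälä, *Lectures on n-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.
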